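\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CD}{\mathsf{CD}}
\newcommand{\rCD}{\overline{\mathsf{CD}}}
\newcommand{\iKRW}{\mathsf{iKRW}}
\newcommand{\X}{\mathsf X}
\newcommand{\di}{\mathsf d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\PX}{\mathscr P}
\newcommand{\Sin}{\mathcal S}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1: #2.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Sharp stability results for the CD condition in negative dimension}
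\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magnabosco, Rigoni and Sosa proved that the $\CD(K,N)$-condition with $N<0$ is stable under $\iKRW$-convergence, assuming a uniform convexity property along the sequence and, for $K<0$, diameters below $\pi/\sqrt{|K|}$. We show that uniform convexity is superfluous when the singular set of the limit contains no nonconstant Lipschitz curve. This is sharp: every compact geodesic space with more than one point is the singular set of a limit of $\CD(K,N)$ spaces which satisfies no $\CD$ condition. The diameter bound can be replaced by the existence of Wasserstein geodesics in the limit. This is necessary, and it is automatic below the optimal threshold $\pi\sqrt{(N-1)/K}$. The same holds for convergence in concentration. For boundedly compact singular sets we also prove the stability of a relaxed condition, and characterize the essentially non-branching limits which are $\CD(K,N)$.
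\end{abstract}

\tableofcontents

\section{Introduction}

Stability under convergence is a basic feature of the curvature-dimension condition $\CD(K,N)$ of Sturm \cite{Sturm} and Lott--Villani \cite{LV}. Ohta \cite{Ohta} extended the condition to $N<0$. In this range it is weaker than $\CD(K,\infty)$ and covers heavy-tailed measures \cite{Milman}; it also appears in the study of gravity compactifications \cite{DDMT}. Magnabosco, Rigoni and Sosa \cite{MRS} observed that the natural reference measures need not be locally finite, a model case being $|x|^{N-1}\de x$ on the line. They therefore worked with quasi-Radon measures, which may blow up along a negligible \emph{singular set}, and introduced the $\iKRW$-distance between such spaces.

Their main result \cite[Theorems 4.1 and 4.2]{MRS} says that a limit of $\CD(K,N)$ spaces is $\CD(K,N)$ under two further hypotheses. The first, $\omega$-uniform convexity, is a quantitative bound on the mass that Wasserstein geodesics carry close to the singular set, uniform along the sequence. The second, for $K<0$, is that the diameters stay below $\pi/\sqrt{|K|}$. For probability measures, Oshima \cite{Oshima} extended stability to the concentration topology under the same diameter bound. He also showed that $\CD(K,N)$ circles can converge to a two-point space as soon as their diameter is at least
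\[
D_N:=\pi\sqrt{(N-1)/K}.
\]
This leaves open whether uniform convexity is needed at all, and what happens for diameters between $\pi/\sqrt{|K|}$ and $D_N$, or for geodesic limits of larger diameter. We answer these questions. We put $D_N:=\infty$ if $K\ge0$, and let $\Sin$ be the singular set of the limit.

\begin{itemize}
\item \emph{Stability} (Theorem \ref{th:stab}). If $\Sin$ contains no nonconstant Lipschitz curve, for instance if it is countable, then the limit is $\CD(K,N)$ if and only if its absolutely continuous measures are joined by $W_2$-geodesics. This last property holds whenever $K\ge0$, or the limit has diameter less than $D_N$, or the limit is geodesic. The same criterion replaces the diameter bounds in the theorems of \cite{MRS} and \cite{Oshima}.
\item \emph{Instability} (Theorem \ref{th:ex}). For all $K$ and $N$, every compact geodesic space with more than one point is the singular set of a compact geodesic $\iKRW$-limit of $\CD(K,N)$ spaces which satisfies no $\CD$ condition. Thus unconditional stability is false. For $K\ge0$ we obtain a complete classification of the compact singular sets which guarantee stability (Corollary \ref{co:class}).
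\item \emph{What survives} (Theorems \ref{th:rel} and \ref{th:stab}(c)). If $\Sin$ is boundedly compact, the relaxed condition in which mass on $\Sin$ carries no entropy passes to the limit, subject only to the existence of geodesics. If the limit is also essentially non-branching, it is $\CD(K,N)$ exactly when, in addition, nearby measures are joined by absolutely continuous geodesics.
\end{itemize}
We do not know whether the last characterization holds for branching limits.

The distortion coefficients blow up at a distance which depends on the dimension parameter, so a tiny amount of mass moving too far makes the $\CD$ inequality empty. We remove this mass by choosing an extremal optimal coupling. We then show that in the limit the transport distance is a function of the starting point, so that the right-hand side of the inequality does not depend on the coupling. This is a version of the metric Brenier theorem of Ambrosio, Gigli and Savar\'e \cite{AGS14}.

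The approximation of marginals follows \cite{Sturm,MRS} and, for concentration, Funano and Shioya \cite{FS}. The non-branching case uses the overlap argument of Gigli \cite{Gigli} and the mixing argument of Rajala and Sturm \cite{RS}, both adapted to $N<0$ in \cite{MR}. Planar domains with the $\ell^\infty$-distance were used to build $\CD$ spaces by Rajala \cite{Rajala} and Magnabosco \cite{Mag}.

\section{Quasi-Radon metric measure spaces}

\subsection{Measures and optimal transport}

Let $\m\ne0$ be a Borel measure on a complete separable metric space $(\X,\di)$. Its singular set $\Sin_\m$ is the closed set of points all of whose neighbourhoods have infinite measure. We call $(\X,\di,\m)$ a \emph{metric measure space} if $\m(\Sin_\m)=0$ and $\m$ is finite on bounded sets at positive distance from $\Sin_\m$. This includes the spaces of \cite{MRS}; we do not require $\X$ to be a length space. Fix a base point $p$ and a Lipschitz function $f_{\rm cut}\colon[0,\infty]\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. With $\di(x,\emptyset)=\infty$, set
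\[
f^k(x):=f_{\rm cut}\big(2^{-k}\di(x,p)\big)\Big(1-f_{\rm cut}\big(2^k\di(x,\Sin_\m)\big)\Big).
\]
Then $f^{k+1}=1$ on $\supp f^k$. On a given bounded set at positive distance from $\Sin_\m$ we have $f^k=1$ for large $k$.

We write $\wto$ for narrow convergence, $\PX_2^{ac}(\X)$ for the absolutely continuous probability measures with finite second moment, and $\Opt(\mu_0,\mu_1)$ for the couplings which are optimal for the cost $\di^2$. Geodesics have constant speed and are parametrized on $[0,1]$, and $e_t(\gamma)=\gamma_t$. We use the following standard facts \cite{Villani,Lisini}.
\begin{itemize}
\item[(T1)] Every $W_2$-geodesic $(\mu_t)$ has a \emph{lift}: a probability measure $\eta$ on geodesics with $(e_t)_\sharp\eta=\mu_t$ and $(e_0,e_1)_\sharp\eta$ optimal. Conversely, every such $\eta$ defines a $W_2$-geodesic.
\item[(T2)] A part of an optimal coupling is optimal. Replacing one or countably many parts by optimal couplings with the same marginals preserves optimality.
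\item[(T3)] If $(x,y),(x',y')$ lie in the support of an optimal coupling, then
\[
\di^2(x,y)+\di^2(x',y')\le\di^2(x,y')+\di^2(x',y).
\]
Consequently, if geodesics joining these two pairs meet at a time $t\in(0,1)$, they have the same length, and following one until time $t$ and the other afterwards gives a geodesic.
\end{itemize}

\subsection{Notions of convergence}

For a sequence of spaces $(\X_n,\di_n,\m_n,p_n)$, $n\le\infty$, we denote the singular sets by $\Sin_n$ and the cut-offs by $f^k_n$. We abbreviate $\Sin=\Sin_\infty$ and $f^k=f^k_\infty$.

\begin{dfn}
Suppose that all $\X_n$ are isometrically embedded in a complete separable space $(Z,\di)$, and regard the cut-offs as functions on $Z$. The sequence converges
\begin{itemize}
\item \emph{weakly} if, for every $k$, the measures $f^k\m_n$ are eventually finite and $f^k\m_n\wto f^k\m_\infty$;
\item \emph{extrinsically} if $p_n\to p_\infty$ and $f^k_n\m_n\wto f^k\m_\infty$ for all large $k$;
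\item \emph{in the $\iKRW$ sense} if it converges extrinsically and $\Sin_n\to\Sin$ in the Hausdorff distance.
\end{itemize}
\end{dfn}

The second notion is \cite[Definition 2.20]{MRS}. By \cite[Proposition 2.19]{MRS}, convergence in the $\iKRW$-distance is equivalent to the third for some $Z$. It implies weak convergence, because $f_n^{k+2}=1$ on $\supp f^k$ for large $n$. Weak convergence also includes the pointed measured Gromov convergence of \cite{GMS}, and it allows locally finite measures to develop a singularity in the limit.

To treat the first two notions together, put $\chi^k_n:=f^k$ in the weak case and $\chi^k_n:=f^k_n$ in the extrinsic case, and let $\n^k_n:=\chi^k_n\m_n$. From now on $k$ is large enough that $\n^k_n\wto\n^k_\infty\ne0$. In both cases $\chi^{k+1}_n=1$ on $\supp\chi^k_n$, these supports are bounded uniformly in $n$, and $\chi^k_n$ vanishes on $\Sin_n$ for large $n$.

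\section{The CD condition in negative dimension}

\subsection{Definitions and elementary properties}

Fix $K\in\R$ and $N<0$. For $N'\in[N,0)$ we always write $q:=-1/N'$ and $\kappa:=\sqrt{|K|/(1-N')}$. Thus $D_{N'}=\pi/\kappa$ if $K<0$, and $D_{N'}\le D_N$. For $t\in(0,1)$ and $\theta<D_{N'}$ let
\[
\tau^{(t)}_{K,N'}(\theta):=t^{-q}\sigma^{(t)}(\theta)^{1+q},\qquad
\sigma^{(t)}(\theta):=\begin{cases}\sin(t\kappa\theta)/\sin(\kappa\theta)&K\theta<0,\\ t&K\theta=0,\\ \sinh(t\kappa\theta)/\sinh(\kappa\theta)&K\theta>0.\end{cases}
\]
For $\theta\ge D_{N'}$ let $\tau^{(t)}_{K,N'}(\theta):=\infty$. For a coupling $\pi$ of $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ set
\[
T^{(t)}_{K,N'}(\pi):=\int\Big[\tau^{(1-t)}_{K,N'}(\di(x,y))\,\rho_0(x)^q+\tau^{(t)}_{K,N'}(\di(x,y))\,\rho_1(y)^q\Big]\de\pi(x,y).
\]
If $K\ge0$ then $\tau^{(t)}_{K,N'}\le t$. If $K<0$ then $\tau^{(t)}_{K,N'}\ge t$, and for $\theta<D_{N'}$
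\begin{equation}\label{eq:comp}
c(t,q)\Big(\frac{\kappa\theta}{\sin\kappa\theta}\Big)^{1+q}\le\tau^{(t)}_{K,N'}(\theta)\le\Big(\frac{\kappa\theta}{\sin\kappa\theta}\Big)^{1+q},\qquad c(t,q)>0.
\end{equation}

The R\'enyi entropy is $S_{N'}(\mu):=\int\rho^{1+q}\de\m$ if $\mu=\rho\m$, and $+\infty$ if $\mu\not\ll\m$. We define the \emph{relaxed entropy} by
\[
\bar S_{N'}(\mu):=\int\rho^{1+q}\de\m\quad\text{if }\mu|_{\X\setminus\Sin_\m}=\rho\m,
\]
and $+\infty$ if $\mu|_{\X\setminus\Sin_\m}\not\ll\m$. The two entropies agree when $\mu(\Sin_\m)=0$. On probability measures $\bar S_N\le1+\bar S_{N'}$.

\begin{dfn}
A metric measure space is $\CD(K,N)$ if for all $\mu_0,\mu_1\in\PX_2^{ac}(\X)$ there are $\pi\in\Opt(\mu_0,\mu_1)$ and a $W_2$-geodesic $(\mu_t)$ from $\mu_0$ to $\mu_1$ such that
\begin{equation}\label{eq:CD}
S_{N'}(\mu_t)\le T^{(t)}_{K,N'}(\pi)
\end{equation}
for all $t\in(0,1)$ and all $N'\in[N,0)$ with $S_{N'}(\mu_0),S_{N'}(\mu_1)<\infty$. It is $\rCD(K,N)$ if the same holds with $\bar S_{N'}(\mu_t)$ on the left.
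\end{dfn}

The first condition is \cite[Definition 3.3]{MRS}, and it implies the second.

\subsection{Examples: failure of stability}

\begin{thm}\label{th:ex}
Let $K\in\R$ and $N<0$, and let $\Sigma$ be a compact geodesic space with more than one point. There are compact geodesic $\CD(K,N)$ spaces $\X_n$ converging in the $\iKRW$ sense to a compact geodesic space $\X_\infty$, all with fully supported measures, such that $\Sin$ is isometric to $\Sigma$ and $\X_\infty$ is not $\CD(K',N')$ for any $K'\in\R$, $N'<0$.
\end{thm}

Since $\CD(0,N)$ implies $\CD(K,N)$ for $K<0$, we assume $K\ge0$ in this subsection. The spaces are assembled from two types of \emph{cells}, with $0<L\le1$ and a large exponent $A$:
\begin{itemize}
\item the \emph{segment} $[0,L]$ with the measure $u^{-A}\de u$; its \emph{gate} is $0$;
\item for $2KL^2\le1$, the \emph{triangle} $\{(u,v):0\le2v\le\min(u,L-u)\}$ with the $\ell^\infty$-distance and the measure $v^{-A}e^{-Ku^2}\de u\de v$; its gates are $(0,0)$ and $(L,0)$.
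\end{itemize}
The singular set is $\{0\}$ for the segment and the base $\{v=0\}$ for the triangle. The distance from a point to a gate is the difference of their $u$-coordinates.

\begin{lemma}\label{le:cell}
If $A>1$ and $A^2/(4-2N)-A\ge K$, every cell is $\CD(K,N)$.
\end{lemma}

\begin{proof}
Write the density as $e^{-W}$. Along a straight line with velocity $z$ we have
\begin{equation}\label{eq:W}
W''+\frac{(W')^2}{2-N'}\ge K|z|_\infty^2\qquad\text{for all }N'\in[N,0).
\end{equation}
This is immediate for the segment. For the triangle, $(a+b)^2\ge a^2/2-b^2$ bounds the left side from below by $\big(A^2/(4-2N)-A\big)z_2^2/v^2+(2K-2K^2L^2)z_1^2$, which suffices.

We now use the usual Jacobian computation. Take a norm whose square is smooth with positive definite Hessian away from the origin. Let $F$ be the optimal map from $\mu_0$ to $\mu_1$ for this squared norm, and put $F_t=(1-t)\mathrm{id}+tF$. By \cite[Theorem 6.2.7]{AGS08}, $F$ has $\mu_0$-a.e.\ an approximate differential which is diagonalizable with nonnegative eigenvalues. The maps $F_t$ are essentially injective. Hence the density of $(F_t)_\sharp\mu_0$ satisfies
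\[
\rho_t(F_tx)\,a_t\,b_t\,e^{-W(F_tx)}=\rho_0(x)e^{-W(x)},
\]
where $a_t,b_t$ are positive affine functions of $t$, and $b_t=1$ for the segment. Put $Y_t=(e^{W(F_tx)}/b_t)^{1/(1-N')}$ and $\theta=|Fx-x|_\infty$. By the Cauchy--Schwarz inequality and \eqref{eq:W},
\[
(1-N')\frac{Y''}{Y}=W''+\Big(\frac{b'}b\Big)^2+\frac{(W'-b'/b)^2}{1-N'}\ge W''+\frac{(W')^2}{2-N'}\ge K\theta^2.
\]
So $Y_t\le\sigma^{(1-t)}(\theta)Y_0+\sigma^{(t)}(\theta)Y_1$. Now $\rho_t(F_tx)^q$ is a constant multiple of $Y_t^{1+q}a_t^{-q}$. The function $(Y,a)\mapsto Y^{1+q}a^{-q}$ is convex and $1$-homogeneous, hence subadditive. Therefore
\[
\rho_t(F_tx)^q\le\tau^{(1-t)}_{K,N'}(\theta)\rho_0(x)^q+\tau^{(t)}_{K,N'}(\theta)\rho_1(Fx)^q,
\]
and integration gives \eqref{eq:CD} for the coupling induced by $F$.

Let the norm tend to $|\cdot|_\infty$. A subsequence of these couplings converges to an $\ell^\infty$-optimal one, and the linear interpolations converge too. The limit interpolation does not charge the singular set, whose complement is convex. The left side of \eqref{eq:CD} is therefore lower semicontinuous, by Lemma \ref{le:lsc}(ii) below, which is independent of this subsection. The right side converges, as one sees by approximating the fixed functions $\rho_i^q$ in $L^1(\mu_i)$ by continuous ones.
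\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $R=\diam\Sigma+2$ and $B=KR^2/3$. Fix $A\ge3+B-N$ as in Lemma \ref{le:cell}. The derivative of $\log(\sinh s/s)$ lies in $[0,s/3]$, and $(1+q)\kappa^2=qK$. Hence, for $\theta\le R$,
\begin{equation}\label{eq:low}
\tau^{(t)}_{K,N'}(\theta)\ge te^{-qB(1-t)}\ge\max\{te^{-qB},\,t^{1+qB}\}.
\end{equation}

\step{1}{The spaces}
Choose distinct points $s_1,s_2,\dots$ dense in $\Sigma$. Let $\X_\infty$ be $\Sigma$, carrying no mass, with a segment $H_j$ of length $2^{-j}$ attached by its gate at each $s_j$. With the length distance it is compact and geodesic, its measure has full support, and its singular set is $\Sigma$.

Take $i\ne j$ with $\di(s_i,s_j)$ small. Let $\mu_0,\mu_1$ be uniform on $[\eps,2\eps]$ in $H_i$ and $H_j$ respectively, with $\eps$ much smaller than this distance. Every midpoint of $\mu_0$ and $\mu_1$ is concentrated on $\Sigma$, so it has infinite entropy. Given $K'$ and $N'$, the right side of \eqref{eq:CD} is finite once $\di(s_i,s_j)$ is small enough. Thus $\X_\infty$ is not $\CD(K',N')$.

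Let $\eps_n$ be the Hausdorff distance from $V_n=\{s_1,\dots,s_n\}$ to $\Sigma$, and $h_n=4\sqrt{\eps_n}$. For each pair of distinct points of $V_n$ at distance $L\le h_n$, attach a triangle with base $L$ by identifying its gates with these points. Attach also $H_1,\dots,H_n$, and call $\X_n$ the resulting length space. We only consider large $n$. Cut a geodesic of $\Sigma$ into $O(1/h_n)$ pieces of length at most $h_n/2$ and move the division points to $V_n$. This shows that
\[
\di_\Sigma\le\di_n\le\di_\Sigma+O(\sqrt{\eps_n})\quad\text{on }V_n.
\]
In particular the cells are isometrically embedded and $\diam\X_n\le R$. The set $\Sin_n$ is the union of the bases.

The set $H_1\cup\dots\cup H_n$ is $o(1)$-dense in both $\X_n$ and $\X_\infty$, and the two distances on it differ uniformly by $o(1)$. So we can embed all the spaces in one $Z$, with corresponding points at distance $o(1)$. Then $\Sin_n\to\Sigma$. Take the tip of $H_1$ as base point. If $2^k\ge R$ and $n$ is large, $f^k_n\m_n$ and $f^k\m_\infty$ are the same measure on $H_1\cup\dots\cup H_n$. This proves the convergence. It remains to show that $\X_n$ is $\CD(K,N)$.

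\step{2}{The geodesic}
Fix $\mu_i=\rho_i\m_n$ with $S_N(\mu_i)<\infty$, $i=0,1$, and an optimal coupling $\pi$. For each cell, take the part of $\pi$ with both ends in that cell and replace it by the coupling and geodesic of Lemma \ref{le:cell}. We call these geodesics \emph{internal}, and still denote the optimal coupling by $\pi$.

For the remaining pairs $(x,y)$, a shortest path follows one of finitely many \emph{routes}. It goes from $x$ to a gate $a$ of its cell, through a possibly empty chain of triangles to a gate $b$ of the cell of $y$, and then to $y$. No cell is used twice. Up to a null set, partition these pairs into Borel sets $E_j$ on which the route is fixed and, for some constant $C_j$,
\[
\rho_0(x),\rho_1(y)\in[1/C_j,C_j],\qquad\di_n(x,\Sin_n),\ \di_n(y,\Sin_n)\ge1/C_j.
\]
Let $I_j=[\beta_j,2\beta_j]\subset(0,1/2]$ be disjoint intervals, to be chosen below. For $(x,y)\in E_j$ pick $\xi$ uniformly in $I_j$, independently of $(x,y)$. Go straight from $x$ to $a$, cross each triangle of the chain along the graph $v=\xi\min(u,L-u)$, and go straight from $b$ to $y$. All slopes are at most $1/2$, so this is a geodesic, which we call \emph{external}. Let $\eta$ be the law of all the geodesics, and $\mu_t=(e_t)_\sharp\eta$. Fix $t\in(0,1)$.

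On $E_j$ write $r=\di_n(x,a)$ and $s=\di_n(b,y)$. By (T3), $(r-r')(s-s')\le0$ for any two such pairs in $\supp\pi$. The position along the route at time $t$ is $w=-(1-t)r+t(\di_n(a,b)+s)$, so
\[
|w-w'|=(1-t)|r-r'|+t|s-s'|.
\]
The laws of $r$ and $s$ under $\pi|_{E_j}$ have bounded Lebesgue densities. Hence the law of $w$ has Lebesgue density at most some $C_j'$, independent of $t$ and $\beta_j$. In particular $\mu_t$ does not charge the gates.

\step{3}{Geodesics of different kinds do not meet}
The \emph{kind} of a geodesic $\gamma$ at time $t$ records the cell $Q$ containing $\gamma_t$, whether $\gamma$ starts in $Q$ or else its gate of entry, and whether it ends in $Q$ or else its gate of exit. Suppose that $\gamma$ is external and that $\gamma'_t=\gamma_t\in Q$ is not a gate. By (T3) both geodesics have the same length $\ell$. While $\gamma$ is in $Q$, its $u$-coordinate is an affine function $\alpha$ of time with slope $\pm\ell$, and its $v$-coordinate has speed at most $\ell/2$.

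Let $t'<t<t''$ with $\gamma_{t'},\gamma'_{t''}\in Q$. By (T3) these two points are at distance $(t''-t')\ell$, whereas their $v$-coordinates differ by less. This forces $u(\gamma'_{t''})=\alpha(t'')$. The same argument applies before time $t$. Since the kind can be read from $\alpha(0)$ and $\alpha(1)$, the two geodesics have the same kind.

Thus the parts of $\mu_t$ coming from different kinds are mutually singular. It suffices to bound the entropy of each part by the integral, over the geodesics of that kind, of the integrand of $T^{(t)}_{K,N'}(\pi)$. For internal geodesics this follows from Lemma \ref{le:cell}, because the densities of their marginals are at most $\rho_0$ and $\rho_1$. For the other kinds we prove pointwise bounds on the density $\rho_t$.

\step{4}{Geodesics crossing a triangle}
In the coordinates $(u,\xi)$ the measure of a triangle is at least $e^{-1}\xi^{-A}\de u\de\xi$. So the crossing geodesics from $E_j$ contribute a density at most $eC'_j(2\beta_j)^A/\beta_j$. Choose $\beta_j$ so small that this is at most $e^{-B}/C_j$. Different $j$ occupy disjoint regions. Hence
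\[
\rho_t(\gamma_t)\le e^{-B}\min\{\rho_0(\gamma_0),\rho_1(\gamma_1)\},
\]
which is enough by \eqref{eq:low}.

\step{5}{Geodesics leaving their first cell or entering their last one}
By symmetry, consider those which at time $t$ are still in their first cell, heading for the gate $a$. Now put $r=\di_n(x,a)$ and $s=\di_n(a,y)$. Again $(r-r')(s-s')\le0$. So, outside countably many values of $r$, $s$ is a nonincreasing function of $r$. In the coordinates $r$ and $\xi=v/r$, the map $\Psi\colon\gamma_0\mapsto\gamma_t$ is
\[
(r,\xi)\mapsto(\lambda r,\xi),\qquad\lambda r=(1-t)r-ts(r).
\]
Thus $\lambda\le1-t$, and $r\mapsto\lambda r$ has a $(1-t)^{-1}$-Lipschitz inverse. The measure of the triangle is $h\de r\de\xi$ with $h=r^{1-A}\xi^{-A}e^{-Ku^2}$, and $2KL^2\le1$ gives
\[
\frac{h(r,\xi)}{h(\lambda r,\xi)}\le\lambda^{A-1}e^{1-\lambda}\le\lambda^{A-2}.
\]
For a segment there is no $\xi$, and the ratio is $\lambda^A$. So $\Psi$ is injective, and it pushes $\m_n$, restricted to its domain, to a measure at most $(1-t)^{A-3}\m_n$. Since $q(A-3-B)\ge-qN\ge1$, we get from \eqref{eq:low}
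\[
\rho_t(\gamma_t)^q\le(1-t)^{q(A-3)}\rho_0(\gamma_0)^q\le\tau^{(1-t)}_{K,N'}\big(\di_n(\gamma_0,\gamma_1)\big)\rho_0(\gamma_0)^q.
\]
This proves \eqref{eq:CD}. For marginals of infinite entropy only a geodesic is required, and $\X_n$ is geodesic.
\end{proof}

\subsection{Regularity assumptions}

Call a probability measure \emph{regular} if it has bounded density and compact support disjoint from the singular set. Two regular measures form a \emph{short pair} if $\di<D_N$ on the product of their supports. Inner regularity gives the following.
\begin{itemize}
\item[(D)] Let $\pi$ be a coupling of absolutely continuous measures which is concentrated on $\{\di<D_N\}$. Every set of positive $\pi$-measure contains a compact set $E$ of positive measure such that the normalized marginals of $\pi|_E$ form a short pair. By exhaustion, $\pi$ is a countable sum of such restrictions.
\end{itemize}
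Every $\CD(K,N)$ space has the two qualitative properties below, and every $\rCD(K,N)$ space has the first.
\begin{itemize}
\item[(G)] Any two measures in $\PX_2^{ac}(\X)$ are joined by a $W_2$-geodesic.
\item[(M)] Every short pair is joined by a $W_2$-geodesic of absolutely continuous measures.
\end{itemize}

A space is \emph{essentially non-branching} if every lift of a geodesic with absolutely continuous endpoints is concentrated on a set in which two geodesics that agree on some $[0,s]$, $s>0$, coincide.

Finally, let $\mathcal R^k:=\{\di(\cdot,p)<2^{k+1},\ \di(\cdot,\Sin_\m)\ge2^{-k-1}\}$. As in \cite[Definition 3.15]{MRS}, a space is \emph{$\omega$-uniformly convex} if every geodesic whose endpoints are supported in $\mathcal R^k$ and have $S_N\le M$ satisfies $\mu_t(\mathcal R^h)\ge1-\omega(k,h,M)$, where $\omega(k,h,M)\to0$ as $h\to\infty$. Note that $\supp f^k\subset\mathcal R^{k+1}$ and that $f^{h+2}=1$ on $\mathcal R^h$.

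\section{Stability}

\begin{thm}[Stability]\label{th:stab}
Let $K\in\R$ and $N<0$, let $\X_n$ be $\CD(K,N)$ spaces, and let $\X_\infty$ be a metric measure space with singular set $\Sin$. Assume one of the following:
\begin{itemize}
\item[(a)] $\X_n\to\X_\infty$ weakly, and $\Sin$ contains no nonconstant Lipschitz curve;
\item[(b)] $\X_n\to\X_\infty$ extrinsically, and the $\X_n$ are $\omega$-uniformly convex with a common $\omega$;
\item[(c)] $\X_n\to\X_\infty$ weakly, $\Sin$ is boundedly compact, and $\X_\infty$ is essentially non-branching and satisfies {\rm(M)};
\item[(d)] all the reference measures are probability measures, and $\X_n$ concentrates to $\X_\infty$.
\end{itemize}
Then $\X_\infty$ is $\CD(K,N)$ if and only if it satisfies {\rm(G)}. Property {\rm(G)} holds if $K\ge0$, if $\diam\X_\infty<D_N$, or if $\X_\infty$ is geodesic.
\end{thm}

Recall that $\iKRW$-convergence is both weak and extrinsic. Case (b) contains \cite[Theorems 4.1 and 4.2]{MRS}, and case (d) contains \cite[Main Theorem 1.3]{Oshima}. The two-point limits of \cite[Main Theorem 1.5]{Oshima} show that the constant $D_N$ is optimal.

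\begin{thm}[Relaxed stability]\label{th:rel}
Let $\rCD(K,N)$ spaces converge weakly to $\X_\infty$, with $\Sin$ boundedly compact. Then $\X_\infty$ is $\rCD(K,N)$ if and only if it satisfies {\rm(G)}. Property {\rm(G)} holds in the three cases listed in Theorem \ref{th:stab}.
\end{thm}

\begin{cor}\label{co:class}
Let $K\ge0$ and $N<0$. A nonempty compact metric space $\Sigma$ is the singular set of an $\iKRW$-limit of $\CD(K,N)$ spaces if and only if it is geodesic. In that case, all such limits are $\CD(K,N)$ if and only if $\Sigma$ is a point.
\end{cor}

The corollary follows from Lemma \ref{le:S} below and Theorems \ref{th:ex} and \ref{th:stab}(a). A point is the singular set of a segment cell.

We prove the two theorems together. The $\X_n$ are only assumed to be $\rCD(K,N)$, and we work in one of three settings:
\begin{itemize}
\item[(A)] the convergence is weak, and either $\Sin$ is boundedly compact or distinct points of $\Sin$ are at distance at least $D_N$;
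\item[(B)] hypothesis (b) holds;
\item[(C)] hypothesis (d) holds.
\end{itemize}
Section \ref{se:approx} proves the relaxed inequality for regular marginals in settings (A) and (B), and Section \ref{se:conc} does so in setting (C). Section \ref{se:CD} takes place entirely in the limit space. It treats general marginals and then shows that the geodesic does not charge $\Sin$.

\subsection{Auxiliary results}

The first lemma uses no curvature assumption. It extends \cite[Lemma 4.6 and Proposition 4.8]{MRS} to the relaxed entropy. We say that probability measures $\nu_n$ on $\X_n$ \emph{lose no mass} if
\[
\lim_{k\to\infty}\liminf_{n\to\infty}\int\chi^k_n\de\nu_n=1.
\]

\begin{lemma}\label{le:lsc}
Let $\X_n\to\X_\infty$ weakly or extrinsically, and let $\nu_n$ be probability measures on $\X_n$ with $\limsup_n\bar S_N(\nu_n)<\infty$.
\begin{itemize}
\item[(i)] For each $k$, the sequence $\chi^k_n\nu_n$ is tight.
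\item[(ii)] If $\X_n\to\X_\infty$ weakly and $\nu_n\wto\nu$, then $\nu$ is concentrated on $\X_\infty$ and
\begin{equation}\label{eq:lsc}
\bar S_{N'}(\nu)\le\limsup_n\bar S_{N'}(\nu_n)\qquad\text{for all }N'\in[N,0).
\end{equation}
\item[(iii)] If the $\nu_n$ lose no mass, they are tight. Every limit point $\nu$ is absolutely continuous, satisfies \eqref{eq:lsc}, and has $\int f^{k+1}\de\nu\ge\liminf_n\int\chi^k_n\de\nu_n$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $n$ the function $\chi^k_n$ vanishes on $\Sin_n$. H\"older's inequality gives, for bounded Borel $g$,
\begin{equation}\label{eq:holder}
\Big|\int g\chi^k_n\de\nu_n\Big|\le\bar S_{N'}(\nu_n)^{1/(1+q)}\,\|g\|_{L^{1+1/q}(\n^k_n)}.
\end{equation}
Indicator functions and the tightness of $(\n^k_n)_n$ yield (i), and with it the tightness in (iii).

Let $\nu_n\wto\nu$. Pass to a subsequence with $\chi^k_n\nu_n\wto\lambda^k$ for every $k$. Using \eqref{eq:holder} with continuous $g$, and duality, we find $\lambda^k=u^kf^k\m_\infty$ with
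\[
\int(u^kf^k)^{1+q}\de\m_\infty\le\int(u^k)^{1+q}f^k\de\m_\infty\le\limsup_n\bar S_{N'}(\nu_n).
\]
The $\lambda^k$ increase to a measure $\lambda\le\nu$. By monotone convergence, $\lambda$ is absolutely continuous and its density obeys the same bound. In (ii) we have $\lambda^k=f^k\nu$, so $\lambda=\nu|_{Z\setminus\Sin}$. In (iii) the measure $\lambda$ has mass one, so $\lambda=\nu$. Finally, $\lambda^k\le\nu$ is concentrated on $\{f^{k+1}=1\}$.
\end{proof}

\begin{lemma}\label{le:S}
Let $\rCD(K,N)$ spaces converge weakly to $\X_\infty$. Any $a,b\in\Sin$ with $\di(a,b)<D_N$ are joined in $\Sin$ by Lipschitz curves of length arbitrarily close to $\di(a,b)$. In particular, hypothesis {\rm(a)} implies {\rm(A)}.
\end{lemma}

\begin{proof}
Let $\ell=\di(a,b)$ and $\ell+2\eps<D_N$, and put
\[
U=\{z\in Z:\di(a,z),\di(b,z)\le\ell/2+2\eps\}.
\]
Suppose that $U$ is at positive distance from $\Sin$. Then $U\cap\Sin_n=\emptyset$ and $\m_n(U)\le C$ for large $n$. On the other hand, $\m_n(B_\eps(a))$ and $\m_n(B_\eps(b))$ tend to infinity. So, for any $\delta>0$ and large $n$, these balls carry probability measures with densities at most $\delta$. Their midpoints are concentrated on $U$. The $\rCD$ inequality and Jensen's inequality give $C^{1/N}\le C'\delta^{-1/N}$, with $C'$ independent of $\delta$. This is false for small $\delta$.

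Hence there is $c\in\Sin$ with $\di(a,c),\di(b,c)\le\ell/2+3\eps$. As $\Sin$ is complete, dyadic iteration with rapidly decreasing errors produces the curve.
\end{proof}

\begin{lemma}\label{le:cpt}
Let $\X_n\to\X_\infty$ weakly or extrinsically. Let $(\mu_{t,n})$ be geodesics in $\PX_2(\X_n)$, with lifts $\eta_n$, whose endpoints converge in $W_2$ to $\mu_0,\mu_1\in\PX_2(\X_\infty)$. Suppose that $\limsup_n\bar S_N(\mu_{t,n})<\infty$ for every $t\in(0,1)$. Assume either that $(\mu_{t,n})_n$ loses no mass for every $t\in(0,1)$, or that {\rm(A)} holds and
\begin{equation}\label{eq:len}
\lim_{L\uparrow D_N}\limsup_n\eta_n\big(\{\di(\gamma_0,\gamma_1)>L\}\big)=0.
\end{equation}
Then a subsequence converges narrowly, for every $t$, to a geodesic $(\mu_t)$ in $\PX_2(\X_\infty)$, and \eqref{eq:lsc} holds at every $t\in(0,1)$.
\end{lemma}

\begin{proof}
We first show that $(\mu_{t,n})_n$ is tight. In the first case this is Lemma \ref{le:lsc}(iii). In the second, fix $\eps>0$. There are a compact set $C\subset Z$ and $L<D_N$ such that, for large $n$ and with $\eta_n$-probability at least $1-\eps$, both endpoints lie in $C$ and the length is at most $L$. For these geodesics $\di(\gamma_t,C)\le L/2$.

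Let $\delta>0$ satisfy $L+2\delta<D_N$. The set $\Sin'=\{s\in\Sin:\di(s,C)\le L/2+\delta\}$ is compact. This is clear if $\Sin$ is boundedly compact. Otherwise $\Sin'$ is finite: by compactness of $C$, any infinite subset contains two points at distance less than $D_N$. For large $k$, each point within $L/2$ of $C$ is either within $\delta$ of $\Sin'$ or in $\{f^k=1\}$. By Lemma \ref{le:lsc}(i), up to mass $2\eps$ the measures $\mu_{t,n}$ are concentrated on the $\delta$-neighbourhood of a compact set. Since $Z$ is complete and $\eps,\delta$ are arbitrarily small, they are tight.

The curves are uniformly $W_2$-Lipschitz, so the Arzel\`a--Ascoli theorem gives a subsequence converging narrowly for all $t$. Lower semicontinuity gives $W_2(\mu_s,\mu_t)\le|t-s|W_2(\mu_0,\mu_1)$, so the limit is a geodesic. Lemma \ref{le:lsc} gives the remaining claims.
\end{proof}

\subsection{The inequality for regular marginals}\label{se:approx}

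\begin{prop}\label{pr:approx}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Let $\mu_0,\mu_1$ be regular measures on $\X_\infty$. Suppose that all their optimal couplings are concentrated on $\{\di\le L\}$, where $L<D_N$. Then there are $\pi\in\Opt(\mu_0,\mu_1)$ and a geodesic $(\mu_t)$ such that
\[
\bar S_{N'}(\mu_t)\le T^{(t)}_{K,N'}(\pi)\qquad\text{for all $t\in(0,1)$ and all $N'\in[N,0)$ with }D_{N'}>L.
\]
In setting {\rm(B)}, if $S_N(\mu_i)<M$ and $\int f^l\de\mu_i>1-\delta$ for $i=0,1$, with $\delta<1/4$ and $l$ large, then for all large $h$
\begin{equation}\label{eq:om}
\int f^{h+3}\de\mu_t\ge1-2\delta-\omega(l+1,h,2^{1-1/N}M).
\end{equation}
Here ``large'' depends only on the sequence of spaces.
\end{prop}

\begin{proof}[Proof in settings {\rm(A)} and {\rm(B)}]
Write $\mu_i=\rho_i\m_\infty$, and fix $k$ with $f^{k-1}=1$ on both supports.

\step{1}{Transfer of the marginals}
Let $M_n$ be the mass of $\n^k_n$. Choose couplings $P_n$ of $\n^k_\infty/M_\infty$ and $\n^k_n/M_n$ with $\int\di^2\de P_n\to0$. Let $\hat\mu_{i,n}$ be the second marginal of $M_\infty\rho_i(x)P_n(\mathrm dx,\mathrm dy)$. Then $\hat\mu_{i,n}\to\mu_i$ in $W_2$. Its density $u_{i,n}$ with respect to $\n^k_n$ is $M_\infty/M_n$ times the conditional expectation of $\rho_i(x)$ given $y$. Hence, for every bounded Lipschitz $g$ on $Z$,
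\begin{equation}\label{eq:strong}
\sup_n\|u_{i,n}\|_\infty<\infty,\qquad\limsup_n\int|u_{i,n}-g|\de\n^k_n\le\int|\rho_i-g|\de\n^k_\infty.
\end{equation}

\step{2}{Removal of long trajectories}
Limit points of optimal couplings of $\hat\mu_{0,n},\hat\mu_{1,n}$ are optimal for $\mu_0,\mu_1$, so they are concentrated on $\{\di\le L\}$. We can therefore choose $L_n\downarrow L$ so slowly that
\[
\alpha_n:=\max\big\{\pi(\{\di\ge L_n\}):\pi\in\Opt(\hat\mu_{0,n},\hat\mu_{1,n})\big\}\to0.
\]
The maximum is attained, at some $\hat\pi_n$, by compactness and upper semicontinuity. Let $\mu_{0,n},\mu_{1,n}$ be the normalized marginals of $\hat\pi_n|_{\{\di<L_n\}}$.

\emph{Every} $\pi'\in\Opt(\mu_{0,n},\mu_{1,n})$ is concentrated on $\{\di<L_n\}$. Indeed $(1-\alpha_n)\pi'+\hat\pi_n|_{\{\di\ge L_n\}}$ is optimal by (T2), and $\alpha_n$ is maximal. The new marginals still converge to $\mu_i$ in $W_2$. Their densities with respect to $\n^k_n$, which we again call $u_{i,n}$, still satisfy \eqref{eq:strong}.

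\step{3}{The right-hand side}
The $\rCD(K,N)$ condition provides an optimal coupling $\pi_n$ and a geodesic $(\mu_{t,n})$ for $\mu_{0,n},\mu_{1,n}$. Along a subsequence, $\pi_n\wto\pi\in\Opt(\mu_0,\mu_1)$. Let $D_{N'}>L$, and let $\phi$ be a bounded Lipschitz function equal to $\tau^{(1-t)}_{K,N'}$ on a neighbourhood of $[0,L]$ in $[0,\infty)$. We claim that
\begin{equation}\label{eq:Tconv}
\int\phi(\di(x,y))\,u_{0,n}(x)^q\de\pi_n\to\int\phi(\di(x,y))\,\rho_0(x)^q\de\pi.
\end{equation}
This is clear if $u_{0,n}$ and $\rho_0$ are replaced by a bounded Lipschitz $g\ge0$. On a bounded range, $|a^q-b^q|\le\eps+C_\eps|a-b|$. So by \eqref{eq:strong} the error of this replacement is asymptotically at most a constant times $\eps+C_\eps\|\rho_0-g\|_{L^1(\n^k_\infty)}$, for $g$ with a fixed uniform bound. This proves the claim, and the other term of $T$ is treated in the same way. The density of $\mu_{i,n}$ with respect to $\m_n$ is at most $u_{i,n}$. Therefore
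\begin{equation}\label{eq:limsup}
\limsup_n\bar S_{N'}(\mu_{t,n})\le T^{(t)}_{K,N'}(\pi)<\infty.
\end{equation}
Taking $\phi=1$ also gives $\limsup_nS_N(\mu_{i,n})\le S_N(\mu_i)$.

\step{4}{The limit geodesic}
In setting (A), Step 2 gives \eqref{eq:len}, and Lemma \ref{le:cpt} concludes the proof.

In setting (B) we have $\liminf_n\int\chi^l_n\de\mu_{i,n}\ge\int f^l\de\mu_i$. For $l<k$ this follows from \eqref{eq:strong}, because $\chi^l_n\mu_{i,n}=u_{i,n}\n^l_n$ and $\n^l_n\le\n^k_n$. For $l\ge k$ it follows from the case $l=k-1$. Let $l,\delta,M$ be as in the statement. As in \cite[Proposition 3.17]{MRS}, restrict the lift of $(\mu_{t,n})$ to geodesics with both endpoints in $\{\chi^l_n>0\}$. For large $n$ this part has mass at least $1-2\delta$. Its normalized endpoints are supported in $\mathcal R^{l+1}_n$ and have entropy at most $2^{1-1/N}M$. Hence
\[
\int\chi^{h+2}_n\de\mu_{t,n}\ge1-2\delta-\omega(l+1,h,2^{1-1/N}M).
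\]
For $l=k$ we may take $\delta$ arbitrarily small, so no mass is lost. Lemma \ref{le:cpt} applies, and Lemma \ref{le:lsc}(iii) gives \eqref{eq:om}.
\end{proof}

\subsection{The inequality for arbitrary marginals}\label{se:CD}

We work in $\X_\infty$ and assume (A), (B) or (C). Proposition \ref{pr:approx} applies to every short pair, and then $\sup_t\bar S_N(\mu_t)<\infty$.

\begin{lemma}\label{le:brenier}
Let $\mu_0,\mu_1\in\PX_2^{ac}(\X_\infty)$, and suppose that all their optimal couplings are concentrated on $\{\di<D_N\}$. There are Borel functions $\ell_0,\ell_1$ such that $\di(x,y)=\ell_0(x)=\ell_1(y)$ almost everywhere for every optimal coupling.
\end{lemma}

\begin{proof}
It suffices to show that $\di(x,y)$ is $\pi$-a.e.\ a function of $x$, for each optimal $\pi$. Applying this to the average of two optimal couplings shows that the function does not depend on $\pi$, and the claim for $y$ is symmetric.

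Suppose that it fails. Then, for some $a<b$, the first marginals of $\pi|_{\{\di\le a\}}$ and $\pi|_{\{\di>b\}}$ are not mutually singular. Hence there is a compact subset of $\supp(\pi|_{\{\di\le a\}})$ whose first projection $C$ satisfies $\pi(\{x\in C,\ \di>b\})>0$. By (D), choose a compact $E\subset\{x\in C,\ \di>b\}$ such that the normalized marginals $\nu_0,\nu_1$ of $\pi|_E$ form a short pair. Shrinking $E$, we may assume that $\di>b$ on the product of their supports. Let $(\nu_t)$ be the geodesic of Proposition \ref{pr:approx} and $\eta$ a lift. The coupling
\[
\pi'=\pi|_{E^c}+\pi(E)\,(e_0,e_1)_\sharp\eta
\]
is optimal and dominates $\pi|_{\{\di\le a\}}$.

Let $C'=\supp\nu_0\subset C$. Choose an open $U\supset C'$, disjoint from $\Sin$, with $\m_\infty(U\setminus C')$ so small that the entropy bound and H\"older's inequality give $\nu_t(U\setminus C')\le1/2$ for all $t$. Since $\nu_t(U)\to1$ as $t\to0$, we have $\nu_t(C')>0$ for small $t$. For such $t$ there is a geodesic $\gamma$ of length $\ell>b$ with $(\gamma_0,\gamma_1)\in\supp\pi'$ and $\gamma_t\in C$. There is also $y$ with $(\gamma_t,y)\in\supp\pi'$ and $\ell':=\di(\gamma_t,y)\le a$. By (T3),
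\[
\ell^2+\ell'^2\le(t\ell+\ell')^2+(1-t)^2\ell^2,
\]
that is, $\ell'\ge(1-t)\ell$. Letting $t\to0$ gives $a\ge b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:stab} and \ref{th:rel}]
Property (G) is necessary by definition. By Lemma \ref{le:S}, each set of hypotheses puts us in one of the settings (A), (B), (C). Fix $\mu_i=\rho_i\m_\infty\in\PX_2^{ac}(\X_\infty)$, $i=0,1$.

\step{1}{Existence of geodesics}
Suppose that an optimal coupling is concentrated on $\{\di<D_N\}$. Decompose it as in (D), apply Proposition \ref{pr:approx} to each piece, and add the lifts with the corresponding weights. By (T2) this gives a geodesic. Thus (G) holds if $K\ge0$ or $\diam\X_\infty<D_N$. In a geodesic space it holds by measurable selection. From now on we assume (G).

\step{2}{The relaxed inequality}
If some optimal coupling charges $\{\di\ge D_N\}$, it makes the right side of \eqref{eq:CD} infinite for all $t$ and $N'$, and any geodesic will do. Otherwise Lemma \ref{le:brenier} applies. Fix $\pi\in\Opt(\mu_0,\mu_1)$ and let
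\[
J:=\big\{N'\in[N,0):S_{N'}(\mu_0),\ S_{N'}(\mu_1),\ T^{(1/2)}_{K,N'}(\pi)<\infty\big\}.
\]
By \eqref{eq:comp} and the bound $\tau^{(t)}_{K,N'}\le t$ for $K\ge0$, there is nothing to prove for $N'\notin J$, while $\sup_tT^{(t)}_{K,N'}(\pi)<\infty$ for $N'\in J$. We may assume $J\ne\emptyset$.

The coupling $\pi$ is concentrated on the monotone intersection $\bigcap_{N'\in J}\{\di<D_{N'}\}$. Choose compact subsets $E_j$ of this intersection, with $c_j:=\pi(E_j)\to1$, such that the normalized marginals $\mu^j_i\le\mu_i/c_j$ of $\pi|_{E_j}$ are regular. Then $\mu^j_i\to\mu_i$ in $W_2$, and $L_j:=\max_{E_j}\di<D_{N'}$ for all $N'\in J$.

By (T2), every optimal coupling of $\mu_0^j,\mu_1^j$ is, up to the factor $c_j$, part of an optimal coupling of $\mu_0,\mu_1$. So it satisfies $\di(x,y)=\ell_0(x)=\ell_1(y)\le L_j$ almost everywhere. Proposition \ref{pr:approx} gives geodesics $(\mu^j_t)$ such that, for $N'\in J$,
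\begin{align*}
\bar S_{N'}(\mu^j_t)&\le c_j^{-1-q}\int\Big[\tau^{(1-t)}_{K,N'}(\ell_0)\rho_0^{1+q}+\tau^{(t)}_{K,N'}(\ell_1)\rho_1^{1+q}\Big]\de\m_\infty\\
&=c_j^{-1-q}\,T^{(t)}_{K,N'}(\pi).
\end{align*}
We apply Lemma \ref{le:cpt} to the constant sequence of spaces $\X_\infty$. In setting (A), condition \eqref{eq:len} holds because the lift of $(\mu^j_t)$ gives mass at most $\mu_0(\{\ell_0>L\})/c_j$ to lengths greater than $L$. Setting (C) is covered too, since there $\Sin=\emptyset$. In setting (B), the entropies $S_N(\mu^j_i)$ are bounded, and $\int f^l\de\mu^j_i\to1$ as $l\to\infty$ uniformly in $j$. So \eqref{eq:om} shows that no mass is lost. In all cases we obtain a geodesic with
\begin{equation}\label{eq:final}
\bar S_{N'}(\mu_t)\le T^{(t)}_{K,N'}(\pi)\qquad\text{for all }t\in(0,1),\ N'\in J.
\end{equation}
This proves Theorem \ref{th:rel}.

For Theorem \ref{th:stab} it remains to see that $\mu_t(\Sin)=0$. In case (b) this is part of Lemma \ref{le:lsc}(iii), and in case (d) it is trivial. In the other cases let $\eta$ be a lift of $(\mu_t)$. Note that $\sup_s\bar S_N(\mu_s)<\infty$. Suppose that $\mu_t(\Sin)>0$ for some $t\in(0,1)$.

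\step{3}{Case (a)}
By Lemma \ref{le:S} the set $\Sin$ is discrete, hence countable. So $\mu_t(\{z\})>0$ for some $z\in\Sin$. By (T3), the geodesics in $\supp\eta$ with $\gamma_t=z$ all have the same length $\ell$, and $\ell>0$ because $\mu_0(\Sin)=0$. For each $s\in(0,t)$, the measure $\mu_s$ therefore charges the sphere of radius $(t-s)\ell$ about $z$. All but countably many of these spheres are disjoint from $\Sin$. Since $\mu_s$ is absolutely continuous outside $\Sin$, they have positive $\m_\infty$-measure. This contradicts $\sigma$-finiteness.

\step{4}{Case (c)}
By (D), there is a normalized restriction $\eta^1$ of $\eta$, concentrated on $\{\gamma_t\in\Sin\}$, whose endpoints $\nu_0,\nu_1$ form a short pair. By (M), the same pair has a lift $\eta^2$ with $(e_t)_\sharp\eta^2\ll\m_\infty$. By (D) again, there is a normalized restriction $\eta'\le\eta^2/c$, $c>0$, whose marginals $\nu'_s=(e_s)_\sharp\eta'$ at times $0$ and $t$ form a short pair. Join $\nu'_0$ to $\nu'_t$ by Proposition \ref{pr:approx} and continue along $(\nu'_s)_{s\ge t}$. This is a geodesic from $\nu'_0$ to $\nu'_1$; let $\eta^3$ be a lift. Writing $\nu^i_s=(e_s)_\sharp\eta^i$, we have
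\[
\nu^3_t(\Sin)=0,\qquad\limsup_{s\to0}\bar S_N(\nu^3_s)\le S_N(\nu'_0),\qquad\sup_s\bar S_N(\nu^1_s)<\infty.
\]

For small $s$, both $\nu^1_s$ and $\nu^3_s$ live on a fixed bounded set at positive distance from $\Sin$. As $s\to0$, their densities converge weakly in $L^{1-1/N}$ to those of $\nu_0$ and $\nu'_0$. For $\nu^3_s$ the convergence is strong, by the bound on the norms and uniform convexity. Let $U_s$ be the set where the density of $\nu^3_s$ is positive. Then $\m_\infty(U_0\setminus U_s)\to0$, and so $\nu^1_s(U_0\setminus U_s)\to0$ by H\"older's inequality. Moreover $\nu^1_s(U_0)\to\nu_0(U_0)>0$. Hence, for some $s\in(0,t)$, the measures $\nu^1_s$ and $\nu^3_s$ are not mutually singular.

By (T2), $\hat\eta=\frac12(\eta^1+\eta^2-c\eta'+c\eta^3)$ is a lift of a geodesic from $\nu_0$ to $\nu_1$. Let $\tilde\eta$ have the same laws of $\gamma|_{[0,s]}$ and $\gamma|_{[s,1]}$ as $\hat\eta$, but with these two pieces conditionally independent given $\gamma_s$. By (T3), $\tilde\eta$ is concentrated on geodesics and has the same cost, so it is again a lift. For a set of values of $\gamma_s$ of positive measure, both $\gamma_t\in\Sin$ and $\gamma_t\notin\Sin$ have positive conditional probability. Hence $\gamma|_{[0,s]}$ does not determine $\gamma$ almost surely under $\tilde\eta$. This contradicts essential non-branching.

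Thus $\mu_t(\Sin)=0$ in all cases, and \eqref{eq:final} is \eqref{eq:CD}.
\end{proof}

\subsection{Convergence in concentration}\label{se:conc}

It remains to prove Proposition \ref{pr:approx} in setting (C). By \cite[Corollary 5.35 and Proposition 9.31]{Shioya}, there are Borel maps $\Phi_n\colon\X_n\to\X_\infty$, compact sets $Y_n\subset\X_n$ and numbers $\eps_n\to0$ with the following properties:
\begin{itemize}
\item $(\Phi_n)_\sharp\m_n\wto\m_\infty$ and $\m_n(Y_n)\to1$;
\item $\di(\Phi_nx,\Phi_ny)\le\di_n(x,y)+\eps_n$ for $x,y\in Y_n$;
\item for each $1$-Lipschitz $g$ on $\X_n$ there is a $1$-Lipschitz $g'$ on $\X_\infty$ with $\m_n(\{|g-g'\circ\Phi_n|>\eps_n\})\le\eps_n$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{pr:approx} in setting {\rm(C)}]
We first transfer the marginals as in \cite{FS}. Fix $\pi_0\in\Opt(\mu_0,\mu_1)$ and $\delta>0$. Cover the two supports, up to a null set, by finitely many disjoint Borel sets $B_j$ of positive measure, with null boundary and diameter at most $\delta$. Let $\nu_{j,n}$ be the normalized restriction of $\m_n$ to $Y_n\cap\Phi_n^{-1}(B_j)$.

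Fix $j,l$ and $\beta>0$, and put $r=\di(B_j,B_l)+3\delta$. Let $n$ be large and $\nu_{j,n}(F)\ge\beta$. The function $g'$ associated with $g=\di_n(\cdot,F)$ is at most $\eps_n$ at some point of $B_j$, hence at most $r-\delta+\eps_n$ on $B_l$. It follows that, for large $n$ and all closed $F$,
\[
\nu_{j,n}(F)\le\nu_{l,n}(\{\di_n(\cdot,F)<r\})+\beta.
\]
By Strassen's theorem \cite{Strassen}, $\nu_{j,n}$ and $\nu_{l,n}$ have a coupling which gives mass $1-o(1)$ to $\{\di_n\le r\}$. Restrict it to this set, normalize, and sum over $j,l$ with weights $\pi_0(B_j\times B_l)$.

The resulting coupling has cost at most $\int(\di+3\delta)^2\de\pi_0$. Its marginal densities are at most $(1+o(1))\rho_i^\delta\circ\Phi_n$, where $\rho^\delta_i$ is the average of $\rho_i$ on each $B_j$. Comparing total masses, they differ from $\rho_i^\delta\circ\Phi_n$ by $o(1)$ in $L^1(\m_n)$. Also $\rho^\delta_i\to\rho_i$ in $L^1$ as $\delta\to0$. A diagonal argument gives probability measures $\hat\mu_{i,n}=u_{i,n}\m_n$ on $Y_n$, with uniformly bounded densities, such that
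\begin{equation}\label{eq:conc}
\begin{gathered}
\limsup_n\int|u_{i,n}-g\circ\Phi_n|\de\m_n\le\int|\rho_i-g|\de\m_\infty,\\
\limsup_nW_2(\hat\mu_{0,n},\hat\mu_{1,n})\le W_2(\mu_0,\mu_1)
\end{gathered}
\end{equation}
for all bounded Lipschitz $g$. In particular $(\Phi_n)_\sharp\hat\mu_{i,n}\wto\mu_i$.

Let $\pi_n$ be optimal couplings of any marginals with these properties. Along a subsequence $(\Phi_n,\Phi_n)_\sharp\pi_n\wto\pi$, a coupling of $\mu_0,\mu_1$, and
\[
\int\di^2\de\pi\le\liminf_n\int\di^2(\Phi_nx,\Phi_ny)\de\pi_n\le\limsup_n\int(\di_n+\eps_n)^2\de\pi_n\le W_2^2(\mu_0,\mu_1).
\]
So $\pi$ is optimal. By the pointwise inequality between the integrands, $\di_n(x,y)-\di(\Phi_nx,\Phi_ny)\to0$ in $L^2(\pi_n)$. Therefore $\pi_n(\{\di_n\ge L'\})\to0$ for every $L'>L$, and Step 2 of Section \ref{se:approx} applies. It preserves \eqref{eq:conc}. Step 3 applies with $g\circ\Phi_n$ in place of $g$, and gives geodesics $(\mu_{t,n})$ satisfying \eqref{eq:limsup}.

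By H\"older's inequality, $\mu_{t,n}(Y_n)\to1$ and $((\Phi_n)_\sharp\mu_{t,n})_n$ is tight. Extract limits $\mu_t$ for rational $t$. Restricting optimal couplings to $Y_n\times Y_n$ and pushing them forward gives $W_2(\mu_s,\mu_t)\le|t-s|W_2(\mu_0,\mu_1)$. So $(\mu_t)$ extends to a geodesic. By Jensen's inequality, pushing forward both a measure and the reference measure does not increase the entropy. Lemma \ref{le:lsc}(ii), applied to the spaces $(\X_\infty,\di,(\Phi_n)_\sharp\m_n)$, then gives the required inequality for rational $t$. It extends to all $t$ because the entropy is lower semicontinuous and $T^{(t)}_{K,N'}(\pi)$ is continuous in $t$.
\end{proof}

\end{document}
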